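\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\fp}{\mathrm{FP}}
\newcommand{\secp}{\mathrm{SP}}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\tb}{\tilde\beta}
\newcommand{\tZ}{\tilde Z}
\newcommand{\step}[1]{\smallskip\noindent\textit{\textbf{#1}}}

\begin{document}
\title{When Do Competitive Markets Converge to First-Price Auctions?\\ A Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paes Leme, Sivan and Teng study ad exchanges that each choose a first-price or a second-price auction with a reserve, while bidders use one bid for all exchanges. Their main theorem states that every exchange chooses first price in every pure equilibrium. We give a short proof that an exchange strictly gains by moving from second price to first price, unless equilibrium bids jump over its reserve straight to a higher one. This proves the theorem for two exchanges. It also proves it for any number of exchanges whenever the bidding function has the form that the original proof takes for granted. The exception cannot be removed. We construct a market with three exchanges that meets all the assumptions of the theorem and has a pure equilibrium containing a second-price auction. The theorem as originally stated is therefore false.
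\end{abstract}

\section{Introduction}

In the space of a few years, the major display-ad exchanges replaced second-price auctions with first-price auctions. Paes Leme, Sivan and Teng~\cite{PST} proposed a game-theoretic explanation. Each exchange controls a fixed share of the queries and picks an auction. Bidders do not tailor their bids to the exchange, so they best respond to the average of the auctions. The main result of that paper is the following.

\begin{claim}[{\cite[Theorem 4.1]{PST}}]
Let each of $m\ge2$ exchanges choose a reserve price and either the first-price or the second-price format. Then all exchanges choose first price in every pure-strategy equilibrium.
\end{claim}

Our aim is a simpler proof. We cannot give one at full strength, because the Claim is false for $m=3$. We give a short proof of a corrected statement, and a counterexample showing that a correction is needed.

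\paragraph{The gap: bids can skip a reserve.} Step~1 of the proof in~\cite{PST} asserts that for each reserve $r_\ell$ there is a value $a_\ell$ at which the right limit of the bidding function equals $r_\ell$. Steps~2 and~3 then use the same cutoff $a_\ell$ before and after the exchange changes its format. However, the bidding function may jump from below $r_\ell$ directly to a higher reserve. In that case we call $r_\ell$ \emph{skipped}, and a change of format can move the cutoff.

\paragraph{What is true, and why the proof is short.} We show that a second-price exchange whose reserve is not skipped strictly gains by switching to first price. The lowest and highest reserves are never skipped, so the Claim holds for $m=2$. It also holds for every $m$ in all cases where the assertion above is correct.

The original proof derives a differential equation on each segment of the bidding function, verifies in an appendix that its solution is an equilibrium, and telescopes over the segments. Our proof never solves for the bids. It uses one identity and one inequality that hold in every bidding equilibrium, and it needs no assumption on the formats of the other exchanges.

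\paragraph{Why a second-price auction can survive.} A bidder who raises his bid to reach a high reserve pays more at every first-price exchange that he was already using. A second-price exchange with a skipped reserve does not pass on this increase, and so it gives him a discount for making the jump. If it switches to first price, the discount disappears and he may stop buying from it altogether. We turn this into an exact equilibrium, for any number $n\ge 2$ of bidders and a continuous positive density.

\paragraph{Related Work.} The model is that of~\cite{PST}. So is the idea of placing one benchmark payment between the two formats, and so is the second-price bound in Step~2 of our main proof. We use Myerson's payment identity~\cite{Mye}. Lemma~\ref{lem:compare} is a comparison argument of the kind used to prove uniqueness of auction equilibria, for example by Chawla and Hartline~\cite{CH}. The bid formula in the appendix is the classical one for a mixture of first and second prices~\cite{Ril,Plu}. Despotakis, Ravi and Sayedi~\cite{DRS} attribute the move to first price to header bidding. Mazorra, Pan and Schlegel~\cite{MPS} show that a second-price channel unravels when it competes with a first-price channel for a single good. Both papers use different models. We know of no other proof of the Claim and no earlier correction of it.

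\paragraph{Organization.} Section~\ref{sec:model} gives the model and Section~\ref{sec:warm} proves two lemmas on bidding equilibria. Section~\ref{sec:main} states the results, Section~\ref{sec:example} studies the example, and Section~\ref{sec:proofs} contains the proofs. The short proof consists of Section~\ref{sec:warm} and the first two proofs of Section~\ref{sec:proofs}. It uses neither the example nor the appendix.

\section{Notation and Model}\label{sec:model}

\subsection{The two-stage game}

There are $n\ge2$ bidders with values (types) drawn independently from an atomless distribution $F$ on $[0,\infty)$. Its density is continuous, and positive on $(0,\infty)$. We write $G=F^{n-1}$ and $g=G'$. There are $m\ge2$ exchanges, and a query comes from exchange $j$ with probability $\lambda_j>0$.

First, each exchange $j$ picks $\fp_{r_j}$ or $\secp_{r_j}$, where $r_j\ge0$ is its reserve. In both auctions the highest bidder wins if his bid \emph{clears} the reserve, meaning that it is at least $r_j$. Ties are broken uniformly. In $\fp_{r_j}$ the winner pays his bid. In $\secp_{r_j}$ he pays the larger of $r_j$ and the highest rival bid.

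Second, the bidders play a \emph{bidding equilibrium}. This is a function $\beta$ such that, for every $v$, the bid $\beta(v)\ge 0$ is optimal for type $v$ in the average auction when all rivals use $\beta$. Let $\rmin$ and $\rmax$ be the lowest and highest reserves. Bids below $\rmin$ affect nothing, and we replace them by $0$.

Each exchange maximizes its expected revenue per query. As is implicit in~\cite{PST}, we assume that revenues are finite; a finite mean of $F$ suffices. A \emph{pure equilibrium} is a profile of auctions from which no exchange gains by deviating. Lemma~\ref{lem:exist} shows that bidding equilibria exist and are unique almost everywhere, so this game is well defined.

\subsection{The utility of a lone bidder}

Define
\[
\Lambda(b)=\sum_{j:\,r_j\le b}\lambda_j,\qquad
T(b)=\sum_{j\text{ second-price}}\lambda_j\,(b-r_j)^+,\qquad
\pi(v,b)=\Lambda(b)(v-b)+T(b).
\]
Then $\pi(v,b)$ is the utility of type $v$ who bids $b$ and has no rivals. If he instead wins against a highest rival bid $Y$, his utility is $\pi(v,b)-T(Y)$. The functions $\Lambda$ and $T$ are nondecreasing. The function $\pi(v,\cdot)$ is nonincreasing from each reserve up to, but not including, the next.

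We use one outside fact, Myerson's lemma~\cite{Mye}. If every type $v$ chooses optimally from a common menu, obtaining allocation probability $x(v)$ and utility $U(v)$, then $x$ is nondecreasing and $U(v)=U(0)+\int_0^v x(t)\,dt$.

\section{Warm Up: Two facts about bidding equilibria}\label{sec:warm}

\begin{lemma}\label{lem:basic}
Every bidding equilibrium $\beta$ is nondecreasing, is strictly increasing once it reaches $\rmin$, and satisfies $\beta(v)\le v$. The function $Z(v)=G(v)\,\pi(v,\beta(v))$ satisfies
\begin{align}
Z(v)&=\int_0^v\big[\Lambda(\beta(t))\,G(t)+T(\beta(t))\,g(t)\big]\,dt,\label{eq:id}\\
Z(v)&\ge G(v)\,\pi(v,b)\qquad\text{whenever }\beta(v)\le b\le v.\label{eq:up}
\end{align}
All sufficiently large types clear every reserve.
\end{lemma}

\begin{proof}
The first sentence follows by standard arguments. Let $Y$ be the highest rival bid. Bidding $v$ is always at least as good for type $v$ as bidding more, and it is strictly better when the higher bid buys something against $Y>v$. Hence
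\begin{equation}\label{eq:over}
\beta(v)>v\quad\Longrightarrow\quad\Pr[v<Y\le\beta(v)]=0.
\end{equation}
It follows that no bid $b\ge\rmin$ is an atom: types below $b$ avoid an atom at $b$ by~\eqref{eq:over}, and types above $b$ would rather bid slightly more and win the ties.

So a bid $b$ is allocated with probability $x(b)=\Lambda(b)\Pr[Y\le b]$, which is nondecreasing in $b$. Suppose that $t<v$, $\beta(t)\ge\rmin$ and $\beta(v)\le\beta(t)$. By Myerson's lemma, all types in $[t,v]$ bid in the set where $x$ equals $x(\beta(t))$. Thus $Y$ lies in this set with positive probability. This is impossible, because the distribution function of $Y$ is constant on the set and has no atom there. This proves monotonicity. If $\beta(t)>t$, take $v\in(t,\beta(t))$. The types in $(t,v)$ then bid in $(v,\beta(v)]$, contradicting~\eqref{eq:over}.

A bidder who clears $\rmin$ therefore beats exactly the lower types. So the utility of type $v$ is $Z(v)-\int_0^vT(\beta)\,dG$, and Myerson's lemma gives~\eqref{eq:id}. A bid $b\in[\beta(v),v]$ still beats the lower types, and any further win has nonnegative utility. It thus earns at least $G(v)\pi(v,b)-\int_0^vT(\beta)\,dG$, which gives~\eqref{eq:up}.

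Finally, let $r_j=\rmax$. If $\beta(v)<\rmax\le v$, then~\eqref{eq:up} gives $v-\rmax\le\pi(v,\rmax)\le\pi(v,\beta(v))\le(1-\lambda_j)v$. This fails for large $v$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\beta$ and $\tb$ be bidding equilibria for two profiles with the same reserves, and suppose that $T=\tilde T$ on $[0,r)$, where $r\le\infty$. Then $\tZ(v)\le Z(v)$ whenever $\tb(v)<r$.
\end{lemma}

\begin{proof}
Let $t\le v$. If $\tb(t)\ge\beta(t)$, then $\tZ(t)\le Z(t)$ by~\eqref{eq:up} with $b=\tb(t)$. If $\tb(t)<\beta(t)$, then the integrand in~\eqref{eq:id} is no larger for $\tZ$ than for $Z$. So on $[0,v]$ the function $\tZ-Z$ starts at $0$ and has nonpositive derivative almost everywhere that it is positive. Being absolutely continuous, it is never positive.
\end{proof}

\section{Auctions with reserve prices}

\subsection{Main results}\label{sec:main}

A reserve $r$ is \emph{skipped} by $\beta$ if almost every type that clears $r$ also clears a strictly higher reserve. If $r$ is the right limit of $\beta$ at some value, as~\cite{PST} asserts of every reserve, then $r$ is not skipped.

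\begin{theorem}\label{thm:switch}
Suppose that exchange $k$ runs $\secp_r$ and that $r$ is not skipped. Then switching to $\fp_r$ strictly increases its revenue.
\end{theorem}

This gives the corrected form of the Claim.

\begin{theorem}\label{thm:eq}
In a pure equilibrium with $m\ge2$ exchanges, every exchange whose reserve is not skipped runs a first-price auction. This includes all exchanges with the lowest or the highest reserve. In particular, if $m=2$, both exchanges run first-price auctions.
\end{theorem}

Skipped reserves are a real exception.

\begin{theorem}\label{thm:counter}
Let $m=3$ and $(\lambda_1,\lambda_2,\lambda_3)=(4,8,3)/15$. For every $n\ge2$ there is a distribution $F$, with finite mean and a continuous positive density on $[0,\infty)$, for which the game has a pure equilibrium of the form $(\fp_{r_1},\secp_{r_2},\fp_{r_3})$.
\end{theorem}

Our distribution has more than one mode. We do not know whether the Claim holds for all $m$ when $F$ is regular, an assumption that the Claim does not make.

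\subsection{An example with three exchanges and a lone bidder}\label{sec:example}

We first study the limit in which bidders almost never meet. Take the shares of Theorem~\ref{thm:counter} and the profile
\[
\sigma^*=(\fp_1,\ \secp_{14},\ \fp_{16}).
\]
In this subsection we multiply utilities by $15$. A lone bidder maximizes $\pi(v,\cdot)$, so he either stays out or bids one of the reserves not exceeding $v$. Under $\sigma^*$ the bids $1$, $14$ and $16$ give him
\[
4(v-1),\qquad 12(v-14),\qquad 7(v-16)+8(v-14).
\]
At $v=20$ these are $76$, $72$ and $76$. So types in $(1,20)$ bid $1$, types above $20$ bid $16$, and the reserve $14$ is skipped. If exchange~2 switched to $\fp_{14}$, the third number would fall to $60$, and types just above $20$ would drop to the bid $1$.

Let $Q(v)$ be the mass of types above $v$. We take $Q$ smooth, with $Q'<0$ and $Q(\infty)=0$, such that
\begin{gather}
Q(0)\le653,\qquad Q(1.5)\le113,\qquad \int_{20.1}^\infty v\,|Q'(v)|\,dv\le1,\label{eq:Q1}\\
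Q(v)\le1252-600v\ \text{ on }[0,1.5],\qquad Q(v)\le332-11v\ \text{ on }[1.5,25],\label{eq:Q2}
\end{gather}
with equality in~\eqref{eq:Q2} near $v=1$ and near $v=20$, respectively. For instance, join the points
\[
(0,653),\ (0.999,652.6),\ (1.001,651.4),\ (1.1,113),\ (19.99,112.11),\ (20.01,111.89),\ (20.05,0.01)
\]
by segments, continue with $0.01e^{20.05-v}$, and round the corners slightly. Note that $Q(1)=652$ and $Q(20)=112$. Let $R^0_j$ be the revenue of exchange $j$ from lone bidders with this mass of types.

\begin{proposition}\label{prop:lone}
At $\sigma^*$ we have $(R_1^0,R_2^0,R_3^0)=(2332,1568,1792)$. Every unilateral deviation is strictly worse for the deviator, except that exchange~3 earns the same with $\secp_{16}$.
\end{proposition}

\begin{proof}
The revenues are $540+16\cdot112$, $14\cdot112$ and $16\cdot112$. Call the types above $20.1$ the \emph{tail}. Nobody pays more than his value, so the tail contributes at most $1$ to any revenue. We may therefore assume that the deviator's reserve $\rho$ is at most $20.1$.

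\step{Exchange 1.} If $\rho\ge1.5$, it earns at most $20.1\cdot113+1<2332$. With $\secp_\rho$ and $\rho<1.5$, it earns at most $1.5\cdot653$. Consider $\fp_\rho$ with $\rho<1.5$. The bid $14$ is never used, since it beats $\rho$ only if $v>20$ and beats $16$ only if $v<19$. The bid $16$ beats $\rho$ when $v>a=(224-4\rho)/11$. By~\eqref{eq:Q2}, the revenue is
\[
\rho\,Q(\rho)+(16-\rho)\,Q(a)\le\rho(1252-600\rho)+(16-\rho)(108+4\rho)=2332-604(\rho-1)^2.
\]

\step{Exchange 2.} If it uses first price, only tail types bid $16$ or more, because $15(v-16)<4(v-1)$ for $v\le20.1$. So in either format it charges the other types at most $\max(\rho,1)$. For $\rho\le1.5$ it earns at most $1.5\cdot653+1$. For $1.5\le\rho\le13.8$ it earns at most $13.8\cdot113+1<1568$.

Now let $\rho>13.8$. Then $12(v-\rho)<4(v-1)$ for $v\le20.1$, so a type outside the tail buys from exchange~2 only by bidding $16$ or more. Under $\fp_\rho$ this leaves only the tail. Under $\secp_\rho$ such a bid requires $7(v-16)+8(v-\rho)\ge4(v-1)$, that is, $v\ge a=(108+8\rho)/11$. If $a>20.1$, again only the tail buys. Otherwise the revenue is at most
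\[
\rho\,Q(a)\le\rho(224-8\rho)=1568-8(\rho-14)^2.
\]

\step{Exchange 3.} Let $\rho\le1.5$. Under $\fp_\rho$ only tail types bid $14$, because $15(v-14)<7(v-1.5)$ for $v\le20.1$. So in either format it earns at most $1.5\cdot653+1$. For $1.5\le\rho\le14$ it earns at most $14\cdot113<1792$. For $\rho>14$ its price is $\rho$ in both formats. A buyer needs $7(v-\rho)+8(v-14)\ge4(v-1)$, that is, $v\ge a=(108+7\rho)/11$. The revenue is at most
\[
\rho\,Q(a)\le\rho(224-7\rho)=1792-7(\rho-16)^2.\qedhere
\]
\end{proof}

\subsection{Proofs of the theorems in Section~\ref{sec:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
Let $\beta$ and $\tb$ be any bidding equilibria before and after the switch; tildes refer to the new profile. The switch leaves $\Lambda$ unchanged, and leaves $T$ unchanged on $[0,r]$. Let $a=\inf\{v:\beta(v)\ge r\}$. Before the switch, types below $a$ pay nothing to exchange $k$. We compare the expected payments of each type $v>a$ to exchange $k$ with the benchmark
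\[
B(v)=rG(a)+\int_a^v t\,dG(t)=vG(v)-(a-r)G(a)-\int_a^vG(t)\,dt.
\]

\step{Step 1: Every type above $a$ still clears $r$.} Suppose that $\tb(v)<r$ for some $v>a$. Since $r$ is not skipped, we may move $v$ toward $a$ until $\beta(v)$ clears no reserve above $r$. Lemma~\ref{lem:compare} gives $\tZ(a)\le Z(a)$. On $(a,v)$ we have $\tb<r\le\beta$, so the integrand in~\eqref{eq:id} is strictly smaller for $\tZ$. Hence
\[
\tZ(v)<Z(v)=G(v)\,\pi(v,\beta(v))\le G(v)\,\pi(v,r)=G(v)\,\tilde\pi(v,r).
\]
This contradicts~\eqref{eq:up} for $\tb$, because $\tb(v)<r\le v$.

\step{Step 2: The old payment is at most $B(v)$.} That payment is $rG(a)+\int_a^v\beta\,dG$, and $\beta(t)\le t$.

\step{Step 3: The new payment is at least $B(v)$.} Put
\[
s(v)=G(v)\big(v-\tb(v)\big),\qquad D(v)=\int_0^v\big[\tilde T(\tb(v))-\tilde T(\tb(t))\big]\,dG(t).
\]
Then $D$ is nondecreasing, and~\eqref{eq:id} reads $\Lambda(\tb(v))\,s(v)+D(v)=\int_0^v\Lambda(\tb)\,G$. Subtract this identity at a point $t\in(a,v)$ from the identity at $v$. Step~1 gives $0\le s(t)\le(t-r)G(t)$, so
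\[
\Lambda(\tb(v))\,s(v)+D(v)-D(t)=\Lambda(\tb(t))\,s(t)+\int_t^v\Lambda(\tb)\,G\le\Lambda(\tb(v))\Big[(t-r)G(t)+\int_t^vG\Big].
\]
Letting $t\downarrow a$ gives $s(v)\le vG(v)-B(v)$. So the new payment $G(v)\tb(v)$ is at least $B(v)$, and strictly larger if $D(v)>D(a^+)$.

\step{Step 4: The gain is strict for large $v$.} Suppose that another exchange uses second price. Large types clear its reserve, so $D$ is eventually strictly increasing and Step~3 is strict. Suppose instead that all other exchanges use first price. Step~2 is strict for large $v$ unless $\beta(t)=t$ for almost all, hence all, $t>a$. In that case $Z=GT$ on $(a,\infty)$, and differentiating~\eqref{eq:id} gives $T'=\Lambda$. For large values this says $\lambda_k=1$, which is impossible because $m\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
The first sentence is Theorem~\ref{thm:switch}. The highest reserve is not skipped, since large types clear it. A type slightly above $\rmin$ clears $\rmin$ by~\eqref{eq:up}, and clears no higher reserve because $\beta(v)\le v$. So $\rmin$ is not skipped either.
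\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For small $\delta>0$ define $F$ by
\[
1-F(v)=\delta\,Q(v)+\big(1-\delta Q(0)\big)\big((1-v/\delta^2)^+\big)^2.
\]
This distribution is atomless, its density is continuous and positive, and its mean tends to $0$ with $\delta$. Let $P_j(v)\le v$ be the expected payment of type $v$ in the auction of exchange $j$. Let $R_j^\delta$ be the revenue of exchange $j$ divided by $n\delta$. The second term of $1-F$ is supported on $[0,\delta^2]$, so
\[
R_j^\delta=\int_0^\infty P_j(v)\,|Q'(v)|\,dv+O(\delta).
\]
We show that revenues converge to those of Section~\ref{sec:example}, find a local equilibrium near $\sigma^*$, and then rule out all other deviations.

\step{Step 1: If $\delta\to0$, the formats are fixed and the reserves converge, then $R_j^\delta$ tends to the value of $R_j^0$ at the limit profile.}
Fix $v>0$, and let $Y$ be the highest rival bid. Nobody overbids, so $\E[Y]\to0$. Let $b\le v$ and $0<\epsilon<v$. Since $T(Y)\le Y$, the bid $\max(b,\epsilon)$ earns at least $(\pi(v,b)-\epsilon)\Pr[Y<\epsilon]-\E[Y]$. The equilibrium bid earns at most $\pi(v,\beta(v))$. Therefore
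\begin{equation}\label{eq:approx}
\pi(v,\beta(v))\ge\max_{b\le v}\pi(v,b)-o(1).
\end{equation}

For a set $J$ of exchanges, let $r_J$ be its largest reserve. Let $c_j(J)$ equal $r_J$ if $j$ uses first price and $r_j$ if $j$ uses second price, and put $\Pi_J(v)=\sum_{j\in J}\lambda_j(v-c_j(J))$. If $b$ clears exactly the set $J$, then $\pi(v,b)$ equals $\Pi_J(v)$ minus $b-r_J$ times the first-price share of $J$. Moreover $\max_{b\le v}\pi(v,b)=\max_J\Pi_J(v)$: given any $J$, discard its exchanges with reserve above $v$, and bid the largest remaining reserve (or $0$).

The functions $\Pi_J$ are continuous in the reserves. They are affine in $v$ with distinct slopes, because $4,8,3$ have distinct subset sums. So for all but finitely many $v$, the limit profile has a unique best set $J$. By~\eqref{eq:approx}, $\beta(v)$ eventually clears exactly $J$, and $\beta(v)-r_J\to0$ if $J$ contains a first-price exchange. As $G(v)\to1$ and $\E[Y]\to0$, each $P_j(v)$ tends to the lone bidder's payment. Dominated convergence completes the step.

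\step{Step 2: A local equilibrium.} Keep the formats of $\sigma^*$, and let $(r_1,r_2,r_3)$ range over a small closed box centered at $(1,14,16)$. For $v\ge r_1$ we have $G=(1-\delta Q)^{n-1}$. We read off the bids from the construction in Lemma~\ref{lem:exist}.

In its first phase, $15\pi(v,\beta(v))=4\int_{r_1}^vG/G(v)$, which is $C^1$-close to $4(v-r_1)$ on $[r_1,21]$. The line $15\pi(v,r_3)$ reaches this curve near $v=20$, while $15\pi(v,r_2)$ does so only near $v=20.5$. So the bid jumps directly to $r_3$, at the solution $a\approx20$ of
\[
4\int_{r_1}^aG=G(a)\big[7(a-r_3)+8(a-r_2)\big].
\]
By the implicit function theorem, $a$ is smooth in $(\delta,r_1,r_2,r_3)$, including at $\delta=0$. With $\kappa=15/7$,
\[
\beta(v)=v-\frac{\int_{r_1}^vG}{G(v)}\quad(r_1\le v<a),\qquad
\beta(v)=v-\frac{(a-r_3)G(a)^\kappa+\int_a^vG^\kappa}{G(v)^\kappa}\quad(v\ge a).
\]
The normalized revenues are
\[
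R_1^\delta=\int_{r_1}^\infty G\beta\,|Q'|,\qquad
R_2^\delta=\int_a^\infty\Big[r_2G(a)+\int_a^v\beta\,dG\Big]|Q'(v)|\,dv,\qquad
R_3^\delta=\int_a^\infty G\beta\,|Q'|.
\]
On each phase the payments are smooth in $(\delta,r_1,r_2,r_3)$, with derivatives that are $O(1+v)$. Since $\int v|Q'|<\infty$, the revenues are smooth as well, including at $\delta=0$.

At $\delta=0$ we have $11a=7r_3+8r_2-4r_1$, and $Q$ is linear near $1$ and $20$. Writing $q=Q(a)=332+4r_1-8r_2-7r_3$, we get
\[
R_1^0=r_1(1252-600r_1)+(r_3-r_1)\,q,\qquad R_2^0=r_2\,q,\qquad R_3^0=r_3\,q.
\]
The three derivatives $\partial R_j^0/\partial r_j$ vanish at $(1,14,16)$. Their Jacobian is
\[
\begin{pmatrix}-1208&8&11\\4&-16&-7\\4&-8&-14\end{pmatrix},
\]
which is strictly diagonally dominant and hence invertible. So for small $\delta$ there are reserves, tending to $(1,14,16)$, at which all three derivatives $\partial R_j^\delta/\partial r_j$ vanish. Call the resulting profile $\sigma^\delta$. The diagonal entries are negative, so for small $\delta$ each $R_j^\delta$ is concave in $r_j$ throughout the box. Hence no exchange gains from a deviation that keeps its format and stays in the box.

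\step{Step 3: No other deviation is profitable.} Suppose that $\sigma^\delta$ admits a profitable deviation for a sequence $\delta\to0$. A reserve above $20.1$ earns at most $1$ by~\eqref{eq:Q1}. So we may pass to a subsequence on which the deviator $j$ and its format are fixed and its reserve converges.

Suppose that $j=3$ and the limit is $\secp_{16}$. Then its reserve is eventually the highest one, which is not skipped. By Theorem~\ref{thm:switch}, first price with the same reserve is even more profitable, and we use that deviation instead.

By Step~1, the limit deviation earns at least $R_j^0(\sigma^*)$ against the other auctions of $\sigma^*$. By Proposition~\ref{prop:lone}, it must be $\sigma_j^*$ itself. So the deviations eventually keep the format and lie in the box, contradicting Step~2. Thus $\sigma^\delta$ is a pure equilibrium for all small $\delta>0$.
\end{proof}

\appendix
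\section{Appendix}

The following lemma shows that the game is well defined and supplies the bids used in the counterexample. Its construction allows for skipped reserves.

\begin{lemma}\label{lem:exist}
Every profile has a bidding equilibrium, and any two agree almost everywhere.
\end{lemma}

\begin{proof}
\step{Uniqueness.} Lemma~\ref{lem:compare} with $r=\infty$, used in both directions, gives $Z=\tZ$. So the integrands in~\eqref{eq:id} agree almost everywhere. As $\Lambda$ and $T$ are both nondecreasing, $\Lambda(\beta)=\Lambda(\tb)$ and $T(\beta)=T(\tb)$ almost everywhere. Now $Z=\tZ$ gives $\beta=\tb$ wherever $\Lambda(\beta)>0$. Elsewhere both bids are $0$.

\step{Construction.} Types below $\rmin$ bid $0$. The remaining types are divided into phases. A phase starts at a type $v_0$ that bids a reserve $b_0\le v_0$, where $\pi(v_0,\rho)<\pi(v_0,b_0)$ for all reserves $\rho>b_0$. The first phase has $v_0=b_0=\rmin$.

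Consider only the exchanges cleared by $b_0$. Let $\pi_0$ be the lone bidder's utility from them, and let $\Phi$ be the total share of those that use first price. If $\Phi>0$, put $\kappa=\Lambda(b_0)/\Phi$ and
\[
\beta(v)=v-G(v)^{-\kappa}\Big[(v_0-b_0)G(v_0)^\kappa+\int_{v_0}^vG^\kappa\Big]\qquad(v>v_0).
\]
If $\Phi=0$, put $\beta(v)=v$. In both cases $\beta$ is strictly increasing, $\beta(v)\le v$, and
\begin{equation}\label{eq:ode}
\Phi\,G\,\beta'=\Lambda(b_0)(v-\beta)\,g.
\end{equation}

The phase ends at the first $v_1>v_0$ at which some reserve $\rho>b_0$ has $\pi(v_1,\rho)=\pi_0(v_1,\beta(v_1^-))$. The next phase starts at $v_1$ with the largest such $\rho$. If a higher reserve exists then $v_1$ is finite, because $\pi_0(v,\beta(v))\le\Lambda(b_0)v$ while $\pi(v,\rho)$ has a larger slope.

The phase ends no later than the point where $\beta$ reaches the next reserve. So $\pi=\pi_0$ along the phase, and $\rho\ge\beta(v_1^-)$. Since $\pi(v_1,\cdot)$ is nonincreasing between reserves,
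\begin{equation}\label{eq:gap}
\pi(v_1,b)\le\pi(v_1,\rho)\qquad\text{for all }b\ge\beta(v_1^-).
\end{equation}
A reserve above $v_1$ is strictly worse than the bid $v_1$, so $\rho\le v_1$ as required. In particular, a phase with $\Phi=0$ ends with $\rho=v_1$. Hence every phase with $\Phi=0$ starts with $b_0=v_0$, consistently with $\beta(v)=v$. There are at most $m$ phases.

\step{Verification.} The function $G(v)\pi(v,\beta(v))$ is continuous across phases. By~\eqref{eq:ode}, its derivative within a phase is $\Lambda(\beta)G+T(\beta)g$. So~\eqref{eq:id} holds, and type $v$ has utility $U(v)=\int_0^v\Lambda(\beta)G$. Thus $U$ is convex.

The utility of a fixed bid is an affine function of the type, and we must show that it lies below $U$.
\begin{itemize}
\item For a bid $\beta(t)$, it is a supporting line of $U$ at $t$.
\item For a bid $b\in[\beta(v_1^-),\beta(v_1))$ in a jump, its value at $v_1$ is at most $U(v_1)$ by~\eqref{eq:gap}. Its slope $\Lambda(b)G(v_1)$ lies between the one-sided derivatives of $U$ at $v_1$. So it lies below $U$.
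\item A bid below $\rmin$ earns $0$.
\item A bid of at least $\sup\beta$ is no better than the bids $\beta(t)$ in the limit $t\to\infty$, since those bids clear every reserve and win with probability tending to $1$.
\end{itemize}
These cases cover all bids, so $\beta$ is a bidding equilibrium.
\end{proof}

\end{document}
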